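\documentclass[11pt]{article}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\nn}{\nonumber}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{emp}[thm]{Example}

\newenvironment{prf}{\noindent {\it Proof} \ }{\hfill $\Box$\medskip}
\newenvironment{prfn}[1]{\noindent {\it Proof of #1} \ }{\hfill $\Box$\medskip}

\begin{document}

\title{A short proof of the loop equation\\ for the Burgers--KdV hierarchy}
\author{Claude}
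\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zhou expressed the higher genus open free energies of the Burgers--KdV
hierarchy in jet variables and characterized them by a loop equation of
Dubrovin--Zhang type. We give a short proof of both results. Factorizing the
Schr\"odinger operator yields a first-order equation for the generating series of
all first derivatives of the open free energy, and the jet-variable representation
is read off from the poles of its solution. The argument also improves the known
bounds on the denominators.
\end{abstract}

\section{Introduction}

Write $\p=\p_x$, and consider the operator $H=w+\frac12(\e\p+\rho)^2$.
Starting from $K_{-1}=Q_{-1}=1$ and $R_{-1}=0$, define differential polynomials
$K_n,R_n,Q_n$ in $w,\rho$, for $n\ge0$, by
\begin{align}
(2n+1)\,\p K_n&=\Big(2w\p+w_x+\frac{\e^2}{4}\p^3\Big)K_{n-1},\qquad K_n|_{w=0}=0,
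\label{recK}\\
(2n+1)R_n&=2HR_{n-1}+\Big(\rho+\frac32\e\p\Big)K_{n-1},\qquad (n+1)Q_n=HQ_{n-1}.
\label{recRQ}
\end{align}
Buryak's Burgers--KdV hierarchy \cite{Bu1,Bu2}, which governs the open
intersection numbers of~\cite{PST}, consists of the commuting flows
\beq\label{hier}
\frac{\p w}{\p t_n}=\p K_n,\quad \frac{\p \rho}{\p t_n}=\p R_n,\quad
\frac{\p w}{\p s_n}=0,\quad \frac{\p\rho}{\p s_n}=\p Q_n,\qquad t_0=x.
\eeq
From now on $(w,\rho)$ is the {\it topological solution}, that is, the solution in
$\CC[[{\bf t},{\bf s};\e]]$ that equals $(x,0)$ when all times other than $t_0$
vanish. Its tau-function \cite{Bu2,YZ1} is the product of
\[
\tau_1=\exp\sum_{g\ge0}\e^{2g-2}\F^c_g({\bf t})\qquad\text{and}\qquad
\tau_2=\exp\sum_{p\ge0}\e^{p-1}\F^o_p({\bf t},{\bf s}),
\]
where $\tau_1$ is the Witten--Kontsevich tau-function \cite{K,W}, and
\beq\label{tau}
\e^2\frac{\p^2\log\tau_1}{\p x\,\p t_n}=K_n,\qquad
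\e\frac{\p\log\tau_2}{\p t_n}=R_n,\qquad
\e\frac{\p\log\tau_2}{\p s_n}=Q_n.
\eeq
We normalize $\tau_2$ to be $1$ at the origin. The {\it jet variables} are the
$x$-derivatives $v_k=\p^kv$, $r_k=\p^kr$, $k\geq0$, of
\[
v=\p^2\F^c_0,\qquad r=\p\F^o_0 .
\]
We also put $u=v+r^2/2$ and $u_k=\p^ku$, so that $u_1=v_1+rr_1$.

The following facts about the closed free energies are classical
\cite{DY,DZ,EYY,IZ}. First, $\p_{t_i}\p_{t_j}\F^c_0=v^{i+j+1}/(i!\,j!\,(i+j+1))$.
Second, for $g\ge1$ the series $\F^c_g$ is a function $F^c_g$ of the jet variables,
with
\beq\label{closed}
F^c_1=\frac1{24}\log v_1,\qquad
F^c_g\in v_1^{-(4g-4)}\,\CC[v_1,\dots,v_{3g-2}]\quad (g\ge2).
\eeq
Yang and Zhou \cite[Theorem 1.1]{YZ2} obtained an open analogue of~\eqref{closed}.
We prove it in a sharper form: in~\cite{YZ2} both exponents in~\eqref{ring} are
$-(5p-2)$.

\begin{thm}\label{thmjet}
For $p\ge1$ the series $\F^o_p$ is a function $F^o_p$ of the jet variables. One has
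$F^o_1=\frac12\log(v_1+rr_1)$, and for $p\ge2$
\begin{gather}
F^o_p\in v_1^{-(2p-3)}(v_1+rr_1)^{-(3p-3)}\,\CC[r,v_1,r_1,\dots,v_{2p-1},r_{2p-1}],
\label{ring}\\
\sum_{k\ge1}k\Big(v_k\frac{\p F^o_p}{\p v_k}+r_k\frac{\p F^o_p}{\p r_k}\Big)=(p-1)F^o_p,
\label{hom1}\\
\sum_{k\ge1}(k-1)v_k\frac{\p F^o_p}{\p v_k}
+\sum_{k\ge0}\Big(k-\frac12\Big)r_k\frac{\p F^o_p}{\p r_k}=\frac32(p-1)F^o_p.
\label{hom2}
\end{gather}
\end{thm}

To state the Virasoro constraints, let $\tilde t_n=t_n-\delta_{n,1}$ and
\begin{gather*}
\J_1=\sum_{n\ge0}\frac{(2n+1)!!}{2^{n+1}\lambda^{n+3/2}}\frac{\p}{\p t_n},\qquad
\J_2=\sum_{n\ge0}\frac{(n+1)!}{\lambda^{n+2}}\frac{\p}{\p s_n},\qquad
V=\sum_{m\ge-1}\frac{V_m}{\lambda^{m+2}},\\
V_m=\sum_{n\ge\max(0,-m)}\Big(\frac{(2n+2m+1)!!}{2^{m+1}(2n-1)!!}\,\tilde t_n
\frac{\p}{\p t_{n+m}}+\frac{(n+m+1)!}{n!}\,s_n\frac{\p}{\p s_{n+m}}\Big).
\end{gather*}
Write $\J_2'=d\J_2/d\lambda$. By \cite{DVV,K} and \cite[Theorem 1.2]{Bu2},
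respectively,
\begin{gather}
\Big(V+\frac{\e^2}2\J_1^2+\frac{t_0^2}{2\e^2\lambda}+\frac1{16\lambda^2}\Big)\tau_1=0,
\label{virc}\\
\Big(V+\frac{\e^2}2\J_1^2-\frac{3\e}4\J_2'+\frac{t_0^2}{2\e^2\lambda}
+\frac{s_0}{\e\lambda}+\frac{13}{16\lambda^2}\Big)(\tau_1\tau_2)=0.
\label{viro}
\end{gather}
The main theorem of~\cite{YZ2} rewrites \eqref{viro} in jet variables. Set
\[
A=\frac1{\lambda-v},\quad B=\frac1{\lambda-u},\quad C=rA^{\frac12}B,\quad
\Theta=\frac{A}{16r}\p(r^2AB)+\frac r{12}\p(B^3).
\]

\begin{thm}\label{thmloop}
The series $\Delta F=\sum_{g\ge1}\e^{2g-2}F^c_g+\sum_{p\ge1}\e^{p-1}F^o_p$
satisfies, identically in $\lambda$ and in the jet variables, the loop equation
\begin{align}
&\sum_{k\ge0}\frac{\p\Delta F}{\p v_k}\Big(\p^k(A)
+\sum_{j=1}^k\binom kj\p^{j-1}(A^{\frac12})\,\p^{k+1-j}(A^{\frac12})\Big)\nn\\
&\quad+\frac12\sum_{k\ge0}\frac{\p\Delta F}{\p r_k}\Big(\p^k(rAB)
+\sum_{j=1}^k\binom kj\p^{j-1}(A^{\frac12})\,\p^{k+1-j}(C)\Big)\nn\\
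&=\frac{\e^2}2\sum_{k,\ell\ge0}\Big(
\langle v_k,v_\ell\rangle\,\p^{k+1}(A^{\frac12})\,\p^{\ell+1}(A^{\frac12})
+\langle v_k,r_\ell\rangle\,\p^{k+1}(A^{\frac12})\,\p^{\ell+1}(C)\nn\\
&\qquad\qquad\qquad+\frac14\langle r_k,r_\ell\rangle\,\p^{k+1}(C)\,\p^{\ell+1}(C)\Big)\nn\\
&\quad+\sum_{k\ge0}\frac{\p\Delta F}{\p v_k}
\Big(\frac{\e^2}{16}\p^{k+2}(A^2)+\frac\e2\,C\,\p^{k+1}(A^{\frac12})\Big)\nn\\
&\quad+\sum_{k\ge0}\frac{\p\Delta F}{\p r_k}
\Big(\e^2\p^{k+1}(\Theta)+\frac\e4\,C\,\p^{k+1}(C)+\frac{3\e}4\p^{k+1}(B^2)\Big)\nn\\
&\quad+\e\,\Theta+\frac{A^2}{16}+B^2-\frac14AB,
\label{loop}
\end{align}
where $\langle y,y'\rangle=\frac{\p^2\Delta F}{\p y\,\p y'}
+\frac{\p\Delta F}{\p y}\frac{\p\Delta F}{\p y'}$.
Up to additive constants, it is the only solution $\sum_{n\ge0}\e^n\Phi_n$ in which
each $\Phi_n$ is a function of finitely many jet variables.
\end{thm}

\begin{rmk}\rm
In the statement of \cite[Theorem 1.2]{YZ2}, the term
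$\frac\e2C\p^{k+1}(A^{1/2})$ is printed without the factor~$\frac12$. This is a
misprint: the factor is present where the proof in~\cite{YZ2} expands the equation
in~$\e$. The two versions cannot both hold, because $\p\Delta F/\p v_1\neq0$ and the
functions $\p^{k+1}(A^{1/2})$ of $\lambda$ are linearly independent.
\end{rmk}

The difficulty in Theorem~\ref{thmloop} lies in Theorem~\ref{thmjet}. The proof
in~\cite{YZ2} introduces two families of Itzykson--Zuber type variables and inverts
them, establishes a structural decomposition of all $R_n$ and $Q_n$, expands the
Euler--Lagrange equation around its genus zero solution, and integrates the resulting
recursion in~$x$. Earlier, Okuyama and Sakai~\cite{OS} had derived, for
$s_{\ge1}=0$, a polynomial structure in other genus zero quantities from a saddle
point expansion of the Fourier transform of the wave function.

Our proof needs none of these steps. We collect all first derivatives of $\log\tau_2$
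in one series $G$ and show that it satisfies the first-order equation~\eqref{key}.
Each genus component of $G$ is then visibly a rational function with two poles, and a
partial fraction expansion expresses $d\F^o_p$ through finitely many $dv_k$
and~$du_k$. The dilaton equation returns $\F^o_p$ with no integration.

The tools are classical. The resolvent identity is due to Gelfand and
Dickey~\cite{GD}. Equation~\eqref{key} is a form of the defining equation of the
squared eigenfunction potential \cite{ANP,Oe}. Recovering a free energy from its
gradient by the dilaton equation is standard \cite{DZ,EO}. The passage from
Theorem~\ref{thmjet} to Theorem~\ref{thmloop} follows the method of~\cite{DZ} as
applied in~\cite{YZ2}; we include it in full. No result of~\cite{YZ2} is assumed.

\medskip

\noindent{\bf Organization of the paper.} Section~\ref{sec2} contains the proof of
Theorem~\ref{thmjet}, and Section~\ref{sec3} that of Theorem~\ref{thmloop}.
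Section~\ref{sec4} has closing remarks.

\section{Jet-variable representation}\label{sec2}

Put $\lambda^{1/2}=z/\sqrt2$ and combine all the flows into the vector field
\[
\X=\frac1{\sqrt2}\J_1+\frac12\J_2
=\sum_{n\ge0}\Big(\frac{(2n+1)!!}{z^{2n+3}}\frac{\p}{\p t_n}
+\frac{(2n+2)!!}{z^{2n+4}}\frac{\p}{\p s_n}\Big).
\]
It commutes with $\p$. Each time has its own power of $z$, so $\X f$ determines the
differential $df$. Define Laurent series in $z^{-1}$ by
\begin{gather*}
K=z^{-1}+\e^2\X\p\log\tau_1,\qquad \chi=\frac{1+\frac\e2K_x}{K}=z+O(z^{-1}),\\
G=z^{-2}+\e\X\log\tau_2,\qquad W=G(z)+G(-z)=\lambda^{-1}+\e\J_2\log\tau_2 .
\end{gather*}

\begin{lem}\label{lemkey}
We have $(\lambda-H)W=1$, $\ \chi^2+\e\chi_x=z^2-2w$, and
\beq\label{key}
(\chi-\rho-\e\p)\,G=K.
\eeq
\end{lem}
\begin{prf}
By \eqref{tau}, the recursions \eqref{recK} and \eqref{recRQ} take the form
\beq\label{gen}
(z^2-2w)K_x=w_xK+\frac{\e^2}4K_{xxx},\qquad
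(z^2-2H)G=1+\Big(\rho+\frac32\e\p\Big)K .
\eeq
As $K$ is odd in $z$, the even part of the second equation is $(\lambda-H)W=1$. The
first equation, multiplied by $2K$, integrates to
\[
(z^2-2w)K^2-\frac{\e^2}2KK_{xx}+\frac{\e^2}4K_x^2=1;
\]
this is an identity of differential polynomials, and the constant is found by putting
$w=0$. After division by $K^2$ it reads $\chi^2+\e\chi_x=z^2-2w$. Therefore
\[
z^2-2H=(\chi+\rho+\e\p)(\chi-\rho-\e\p).
\]
By the definition of $\chi$, the right-hand side of the second equation
in~\eqref{gen} is $(\chi+\rho+\e\p)K$. The operator $\chi+\rho+\e\p=z+O(1)$ is
injective on Laurent series in $z^{-1}$, and cancelling it gives~\eqref{key}.
\end{prf}

Denote by $f^{[p]}$ the coefficient of $\e^p$ in a series $f$. Thus
$\rho^{[p]}=\p\F^o_p$, $w^{[2g]}=\p^2\F^c_g$, $w^{[2g+1]}=0$, and
$G^{[p]}=\X\F^o_p$, $W^{[p]}=\J_2\F^o_p$ for $p\ge1$. Let
\[
\zeta=\sqrt{z^2-2v}=z+O(z^{-1}),\qquad\text{so that}\quad
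\p\zeta=-\frac{v_1}\zeta,\quad A^{\frac12}=\frac{\sqrt2}\zeta,\quad
B=\frac2{\zeta^2-r^2}.
\]
Rational functions of $\zeta$ are identified with their expansions at $z=\infty$.
At $\e=0$, Lemma~\ref{lemkey} gives
\beq\label{g0}
\chi^{[0]}=\zeta,\qquad K^{[0]}=\frac1\zeta,\qquad
G^{[0]}=\frac1{\zeta(\zeta-r)},\qquad W^{[0]}=B.
\eeq
Since $\X v=\p K^{[0]}$, $\X r=\p G^{[0]}$ and $\X u=\X v+r\X r$, we obtain
\beq\label{Xjets}
\X v_k=\p^k\Big(\frac{v_1}{\zeta^3}\Big),\qquad
\X u_k=\p^k\Big(\frac{u_1}{\zeta(\zeta-r)^2}\Big),\qquad
\J_2u_k=\p^k(ru_1B^2).
\eeq

The next lemma collects standard facts about the jet variables and the vector fields
\[
\Gamma=\sum_{n\ge0}\Big((n-1)t_n\frac{\p}{\p t_n}+\big(n-\tfrac12\big)s_n\frac{\p}{\p s_n}\Big),
\qquad
E=\sum_{n\ge0}\Big(\tilde t_n\frac{\p}{\p t_n}+s_n\frac{\p}{\p s_n}\Big).
\]

\begin{lem}\label{lemstd}
{\rm (a)} The series $v_k,r_k$, $k\ge0$, are algebraically independent. A polynomial
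in them that is divisible by $r$ in $\CC[[{\bf t},{\bf s}]]$ is divisible by $r$ as a
polynomial.

{\rm (b)} We have $\Gamma\F^o_p=\frac32(p-1)\F^o_p$ for all $p$, and
$E\F^o_p=(1-p)\F^o_p$ for $p\ne1$. Moreover,
\[
\Gamma v_k=(k-1)v_k,\quad \Gamma r_k=\big(k-\tfrac12\big)r_k,\quad
Ev_k=-kv_k,\quad Er_k=-kr_k .
\]
Consequently $\Gamma u_k=(k-1)u_k$ and $Eu_k=-ku_k$.
\end{lem}
\begin{prf}
(a) On the $x$-axis $v=x$ and $r=0$. So at the origin \eqref{g0} gives
$\X v_k=(2k+1)!!\,z^{-2k-3}$ and $\X r_k=(2k+2)!!\,z^{-2k-4}$. This means that
$v_k=\delta_{k,1}+t_k$ and $r_k=s_k$ up to terms of degree at least two. Hence, for
every $N$, the series $v_k-\delta_{k,1}$, $r_k$ with $k\le N$ are formal coordinates
on the subspace $t_{>N}=s_{>N}=0$. Both assertions follow.

(b) Give $t_n,s_n,\e,w,\rho$ the weights $2-2n,\ 1-2n,\ 3,\ 2,\ 1$. The hierarchy, the
initial condition and \eqref{tau} are homogeneous, so $\log\tau_2$ has weight zero.
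This is the formula for $\Gamma\F^o_p$. The dimension constraint for closed
intersection numbers is $\Gamma\F^c_0=-3\F^c_0$. The coefficients of $\lambda^{-2}$ in
\eqref{virc} and \eqref{viro} give $V_0\F^c_0=0$ and $V_0\log\tau_2=-\frac34$. As
$E=\frac23(V_0-\Gamma)$, we get $E\F^c_0=2\F^c_0$ and the formula for $E\F^o_p$. The
rest follows from $[\Gamma,\p]=\p$ and $[E,\p]=-\p$.
\end{prf}

Let $\FF$ be the field of fractions of $\CC[[{\bf t},{\bf s}]]$, and put
\[
\R=\CC[r^{\pm1},v_1^{\pm1},u_1^{\pm1},v_2,u_2,v_3,u_3,\dots]\subset\FF,\qquad
\PP=\R[\zeta^{\pm1},(\zeta-r)^{-1}].
\]
The generators $r,v_1,u_1,v_2,u_2,\dots$ are algebraically independent by
Lemma~\ref{lemstd}(a). Both rings are stable under $\p$, because
$\p r=(u_1-v_1)/r$. For $N\ge0$, let $\U_N$ be the $\FF$-vector space of all
$f\in\FF(\zeta)$ such that
\begin{itemize}
\item[(i)] $f$ has poles only at $0$ and $r$, of orders at most $2N+3$ and $N+2$
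respectively;
\item[(ii)] $f(\zeta)+f(-\zeta)$ is regular at $0$;
\item[(iii)] $f=O(\zeta^{-3})$ at infinity.
\end{itemize}

\begin{lem}\label{lembasis}
The functions $\X v_k,\X u_k$, $0\le k\le N$, form a basis of $\U_N$. The coordinates
of any element of $\U_N\cap\PP$ in this basis lie in $\R$.
\end{lem}
\begin{prf}
The derivation $\p$ raises the order of a pole by at most $2$ at $\zeta=0$ and by at
most $1$ at $\zeta=r$. So \eqref{Xjets} shows that the listed functions lie in
$\U_N\cap\PP$. Further, $\X v_k$ is an odd polynomial in $\zeta^{-1}$ with top term
$(2k+1)!!\,v_1^{k+1}\zeta^{-2k-3}$, and the leading term of $\X u_k$ at $\zeta=r$ is
$(k+1)!\,(u_1/r)^{k+1}(\zeta-r)^{-k-2}$. Hence they are linearly independent.

Given $f\in\U_N$, subtract multiples of $\X u_N,\dots,\X u_0$ to make the pole at $r$
at most simple. By (ii) the polar part at $0$ is odd, so subtracting multiples of
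$\X v_N,\dots,\X v_0$ makes that pole at most simple too. What remains is
$c/\zeta+c'/(\zeta-r)$, and (iii) forces $c+c'=rc'=0$. So the remainder is zero.
If $f\in\PP$, all the multipliers lie in $\R$: the Laurent coefficients of elements
of $\PP$ at $0$ and $r$ lie in $\R$, and the leading coefficients above are units
of~$\R$.
\end{prf}

\begin{lem}\label{lemG}
Let $p\ge1$, and suppose that $\rho^{[j]}\in\R$ for $1\le j<p$. Then
\[
G^{[p]}-\frac{\rho^{[p]}}{u_1}\X u\ \in\ \U_{2p-1}\cap\PP .
\]
\end{lem}
\begin{prf}
For $n\ge1$, Lemma~\ref{lemkey} and the identity $\chi K=1+\frac\e2K_x$ give
\begin{align}
2\zeta\,\chi^{[n]}&=-\p\chi^{[n-1]}-2w^{[n]}-\sum_{j=1}^{n-1}\chi^{[j]}\chi^{[n-j]},\nn\\
\zeta\,K^{[n]}&=\frac12\p K^{[n-1]}-\sum_{j=1}^n\chi^{[j]}K^{[n-j]},\nn\\
(\zeta-r)\,G^{[n]}&=\p G^{[n-1]}+K^{[n]}+\sum_{j=1}^n\big(\rho^{[j]}-\chi^{[j]}\big)G^{[n-j]}.
\label{recG}
\end{align}
Here $w^{[n]}\in\R$ by~\eqref{closed}. By induction from~\eqref{g0}, $\chi^{[n]}$ and
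$K^{[n]}$ lie in $\R[\zeta^{\pm1}]$ and have poles at $0$ of orders at most $3n-1$ and
$3n+1$. Likewise $G^{[n]}\in\FF(\zeta)$ has finite poles only at $0$ and $r$, of
orders at most $3n+1$ and $2n+1$. Since $3p+1\le4p+1$, this gives (i) for $G^{[p]}$
with $N=2p-1$.

Next, $H^{[0]}=u$, so the equation $(\lambda-H)W=1$ gives
\beq\label{recW}
W^{[n]}=B\sum_{j=1}^nH^{[j]}W^{[n-j]},\qquad n\ge1 .
\eeq
Hence $W^{[p]}$ is a polynomial in $B$, which is~(ii). Condition (iii) holds because
$G^{[p]}=\X\F^o_p$. Thus $G^{[p]}\in\U_{2p-1}$, and also $\X u\in\U_{2p-1}$.

Finally, by the hypothesis and \eqref{recG}, $G^{[n]}\in\PP$ for $n<p$. So all terms
contributing to $G^{[p]}$ lie in $\PP$, except possibly
$\rho^{[p]}G^{[0]}/(\zeta-r)=\rho^{[p]}\X u/u_1$.
\end{prf}

\begin{prfn}{Theorem \ref{thmjet}}
{\it Step 1: $p=1$.} The recursions above give $\chi^{[1]}=v_1/(2\zeta^2)$ and
$K^{[1]}=0$. Since $\X u/u_1=\zeta\,(G^{[0]})^2$, equation \eqref{recG} becomes
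\[
\X\F^o_1=\frac12\p\Big(\frac{\X u}{u_1}\Big)+\frac{\rho^{[1]}}{u_1}\X u .
\]
Therefore $d(\F^o_1-\frac12\log u_1)=c\,du$ for some power series $c$. Evaluating this
on $\Gamma$ gives $cu=0$, so $c=0$. Both $\F^o_1$ and $\log u_1$ vanish at the origin,
so $\F^o_1=\frac12\log u_1$. In particular $\rho^{[1]}=u_2/(2u_1)\in\R$.

\smallskip

{\it Step 2: rationality for $p\ge2$.} Assume inductively that $\rho^{[j]}\in\R$ for
$1\le j<p$. By Lemmas \ref{lembasis} and~\ref{lemG},
\beq\label{dF}
d\F^o_p=\sum_{k=0}^{2p-1}(\alpha_k\,dv_k+\beta_k\,du_k),\qquad
\alpha_k,\beta_k\in\R\ \text{ for }k\ge1 .
\eeq
Evaluate this on $E$. The terms with $k=0$ drop out, and we find
\beq\label{formula}
\F^o_p=\frac1{p-1}\sum_{k=1}^{2p-1}k\,(\alpha_kv_k+\beta_ku_k)\in\R .
\eeq
Hence $\rho^{[p]}\in\R$, which completes the induction.

Write $F^o_p$ for $\F^o_p$ regarded as an element of $\R$. We have $r\,dr=du-dv$, and
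the $dv_k,du_k$ are linearly independent by Lemma~\ref{lembasis}. So for $k\ge1$ the
coefficients $\alpha_k,\beta_k$ are the partial derivatives of $F^o_p$ with respect to
the generators $v_k,u_k$ of~$\R$. In particular, no jet variable of order greater than
$2p-1$ occurs in~$F^o_p$. Equations \eqref{hom1} and \eqref{hom2} follow from
Lemma~\ref{lemstd}(b) by the chain rule. It remains to bound the denominator.

\smallskip

{\it Step 3: the pole along $u_1=0$.} Assign the weight $k-2$ to $u_k$ for $k\ge1$,
the weight $2$ to $B$, and the weight $0$ to $r$ and the $v_k$. For $f\in\R[B]$ let
$\nu(f)$ be the largest weight of a monomial of $f$. Since $\p B=u_1B^2$ and
$\p r=(u_1-v_1)/r$, we have $\nu(\p f)\le\nu(f)+1$. We show by induction on $p\geq2$
that $\nu(F^o_p)\le3p-3$. This bounds the order of the pole by $3p-3$, because $u_1$
is the only generator of nonzero weight that occurs with negative exponents, and the
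other generators have nonnegative weight.

By Step 1 and the induction hypothesis, $\nu(\rho^{[j]})\le3j-2$ for $1\le j<p$. Also
$\nu(w^{[j]})\le0$ for $j\geq1$. Since $H=w+\frac12(\e\p+\rho)^2$, the operator
$H^{[j]}$ raises $\nu$ by at most $3j-2$ for $1\le j<p$, and $H^{[p]}-r\rho^{[p]}$
raises it by at most $3p-2$. So \eqref{recW} gives $\nu(W^{[j]})\le3j+2$ for $j<p$ and
\[
\nu\big(W^{[p]}-r\rho^{[p]}B^2\big)\le3p+2 .
\]
On the other hand, \eqref{dF} and \eqref{Xjets} give
\[
W^{[p]}=\sum_{k=0}^{2p-1}\beta_k\,\p^k(ru_1B^2).
\]
The polynomial $\p^k(ru_1B^2)$ has $\nu\le k+3$, and its top term in $B$ is the
monomial $(k+1)!\,ru_1^{k+1}B^{k+2}$, of weight exactly $k+3$. Comparing the
coefficients of $B^{k+2}$ successively for $k=2p-1,\dots,1$, we get
$\nu(\beta_k)\le3p-1-k$, that is, $\nu(u_k\beta_k)\le3p-3$. A monomial of $F^o_p$ of
positive weight involves some $u_k$, and so occurs in
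$u_k\beta_k=u_k\,\p F^o_p/\p u_k$. Hence $\nu(F^o_p)\le3p-3$.

\smallskip

{\it Step 4: the pole along $v_1=0$.} As in \cite[Section 3.4]{OS}, we use the
derivation $\nabla=\p_{s_0}-r\p$. The coefficient of $\e^p$ in
$\e\,\p_{s_0}\log\tau_2=Q_0=w+\frac12\rho^2+\frac\e2\rho_x$ reads
\beq\label{burgers}
\nabla F^o_p=w^{[p]}+\frac12\p\rho^{[p-1]}+\frac12\sum_{j=1}^{p-1}\rho^{[j]}\rho^{[p-j]} .
\eeq
Since $\p_{s_0}v=0$ and $\p_{s_0}r=u_1$, the derivation $\nabla$ preserves the
subring of elements of $\R$ with no pole along $v_1=0$, and $\nabla v_1=-rv_2$. It
therefore turns a pole of order $m\ge1$ along $v_1=0$ into a pole of order exactly
$m+1$. Assume that $\rho^{[j]}$ has a pole of order at most $2j-2$ for $1\le j<p$, as
is true for $j=1$. By \eqref{closed}, the pole of $w^{[p]}$ has order at most $2p-2$,
so the same holds for the whole right-hand side of~\eqref{burgers}. Thus $F^o_p$ has a
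pole of order at most $2p-3$, and $\rho^{[p]}$ one of order at most $2p-2$. This
completes the induction.

\smallskip

We have shown that $v_1^{2p-3}u_1^{3p-3}F^o_p$ is a polynomial in
$r,v_1,r_1,\dots,v_{2p-1},r_{2p-1}$ divided by a power of $r$. It is also a power
series in ${\bf t},{\bf s}$, so by Lemma~\ref{lemstd}(a) the power of $r$ cancels.
This proves~\eqref{ring}.
\end{prfn}

\section{Loop equation}\label{sec3}

Theorem~\ref{thmjet} allows us to apply the chain rule to \eqref{viro}. For this we
need the action on the jet variables of $\J_1$, $\J_1^2$, $\J_2'$ and the vector field
\[
\D=-V-(\J_1\F^c_0)\,\J_1 .
\]
We repeatedly use the identity $r^2AB=2(B-A)$.

\begin{lem}\label{lemdata}
The genus zero free energies satisfy
\begin{gather}
\J_1\p\F^c_0=A^{\frac12}-\lambda^{-\frac12},\qquad \J_1\F^o_0=\tfrac12C,\qquad
\J_2'\F^o_0=\lambda^{-2}-B^2,\label{data1}\\
\J_1^2\F^c_0=\tfrac18(A^2-\lambda^{-2}),\qquad \J_1^2\F^o_0=2\Theta .\label{data2}
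\end{gather}
Moreover, $\D v_k$ and $\D r_k$ are the coefficients of $\p\Delta F/\p v_k$ and
$\p\Delta F/\p r_k$ on the left-hand side of~\eqref{loop}.
\end{lem}
\begin{prf}
Formulas \eqref{data1} come from the odd and even parts of~\eqref{g0}. The expression
for $\p_{t_i}\p_{t_j}\F^c_0$ in the introduction gives
$\J_1^2\F^c_0=\frac14\int_0^v(\lambda-y)^{-3}dy$, which is the first formula
in~\eqref{data2}. For the second, regard $h=\frac12C$ as a function of $v$ and $r$.
Its partial derivatives satisfy
\[
h_r=\tfrac12A^{\frac12}B(1+r^2B),\qquad rh_v=h_r-\tfrac12A^{\frac32},\qquad
h_r^2=\tfrac14AB^2+\tfrac12r^2B^4 .
\]
By \eqref{data1}, $\J_1v=\frac12A^{3/2}v_1$ and $\J_1r=h_vv_1+h_rr_1$. Hence
$r\J_1h=h_r^2u_1-\frac14A^3v_1=2r\Theta$.

From $[\p,V]=\lambda^{-1/2}\J_1$ and \eqref{data1} we get
$\D\p=\p\D+A^{1/2}\J_1$. Induction on $k$ then gives
\beq\label{comm}
\D\p^k=\p^k\D+\sum_{j=1}^k\binom kj\p^{j-1}(A^{\frac12})\,\p^{k-j}\J_1 .
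\eeq
Divide \eqref{viro} by $\tau_1\tau_2$. The coefficients of $\e^{-2}$ and $\e^{-1}$ are
\[
\D\F^c_0=\frac{t_0^2}{2\lambda}-\frac12(\J_1\F^c_0)^2,\qquad \D\F^o_0=\frac{s_0}\lambda .
\]
Applying \eqref{comm} with $k=1$ we find $\D r=\frac12rAB$ and
$\D\p\F^c_0=t_0/\lambda+\lambda^{-1/2}\J_1\F^c_0$. A second application gives
$\D v=\lambda^{-1}+(A^{1/2}+\lambda^{-1/2})(A^{1/2}-\lambda^{-1/2})=A$.
Now apply \eqref{comm} to $v$ and $r$, using $\J_1v=\p(A^{1/2})$ and
$\J_1r=\frac12\p(C)$.
\end{prf}

\begin{prfn}{Theorem \ref{thmloop}}
Divide \eqref{viro} by $\tau_1\tau_2$ and keep the nonnegative powers of~$\e$:
\begin{align*}
\D\Delta F={}&\frac{\e^2}2\big(\J_1^2\Delta F+(\J_1\Delta F)^2\big)
+\e\,(\J_1\F^o_0)\,\J_1\Delta F-\frac{3\e}4\J_2'\Delta F+\frac\e2\J_1^2\F^o_0\\
&+\frac12\J_1^2\F^c_0+\frac12(\J_1\F^o_0)^2-\frac34\J_2'\F^o_0+\frac{13}{16\lambda^2}.
\end{align*}
By Lemma~\ref{lemdata}, the second line equals
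$\frac1{16}A^2+\frac18C^2+\frac34B^2=\frac1{16}A^2+B^2-\frac14AB$, and
\begin{align*}
\J_1v_k&=\p^{k+1}(A^{\frac12}),&\J_1^2v_k&=\tfrac18\p^{k+2}(A^2),&\J_2'v_k&=0,\\
\J_1r_k&=\tfrac12\p^{k+1}(C),&\J_1^2r_k&=2\p^{k+1}(\Theta),&\J_2'r_k&=-\p^{k+1}(B^2).
\end{align*}
By \eqref{closed} and Theorem~\ref{thmjet}, each coefficient of $\Delta F$ depends on
finitely many jet variables. The chain rule now gives \eqref{loop} along the
topological solution. By Lemma~\ref{lemstd}(a) it holds identically in the jet
variables.

For uniqueness, note that the coefficient of $\e^n$ in \eqref{loop} expresses
\[
\sum_k\Big(\frac{\p\Phi_n}{\p v_k}\,\D v_k+\frac{\p\Phi_n}{\p r_k}\,\D r_k\Big)
\]
through the derivatives of $\Phi_0,\dots,\Phi_{n-1}$. Consider the dense set where
$rv_1u_1\ne0$. There $\D r_k$ has a pole at $\lambda=u$ with leading term
$(k+1)!\,r^{-1}u_1^kB^{k+1}$. The function $\D v_k$ is regular at $\lambda=u$; it is a
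polynomial in $A$ whose top term is a positive multiple of $v_1^kA^{k+1}$. So the
$\D v_k$ and $\D r_k$ are linearly independent functions of~$\lambda$. By induction on
$n$, the gradient of every $\Phi_n$ is determined.
\end{prfn}

\begin{emp}\rm
We have $\D v_1=\frac32v_1A^2$ and $\D u_1=u_1(2B^2-\frac12AB)$. Therefore
\[
\D\Big(\frac1{24}\log v_1+\frac12\log u_1\Big)=\frac{A^2}{16}+B^2-\frac14AB,
\]
which is the constant term in $\e$ of~\eqref{loop}.
\end{emp}

\section{Conclusions}\label{sec4}

The second-order equation \eqref{gen} for $G$ allows poles at both $\zeta=r$ and
$\zeta=-r$. The factorization in Lemma~\ref{lemkey} removes the second pole, and this
is what leaves only finitely many terms in~\eqref{dF}. Formulas \eqref{recG} and
\eqref{formula} also give a way to compute $F^o_p$ by differentiation and partial
fractions alone.

The power $3p-3$ of $v_1+rr_1$ in the denominator in \eqref{ring} is the one that
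appears in the conjectural form of $F^o_p$ proposed in~\cite{YZ2}. The formulas
computed there show that it is attained for $p=2,3$. That conjecture also prescribes
the shape of the numerator, which we have not addressed.

\begin{thebibliography}{99}

\bibitem{ANP}
H. Aratyn, E. Nissimov, S. Pacheva,
Method of squared eigenfunction potentials in integrable hierarchies of KP type.
Comm. Math. Phys. {\bf 193} (1998), 493--525.

\bibitem{Bu1}
A. Buryak,
Equivalence of the open KdV and the open Virasoro equations for the moduli space of
Riemann surfaces with boundary.
Lett. Math. Phys. {\bf 105} (2015), 1427--1448.

\bibitem{Bu2}
A. Buryak,
Open intersection numbers and the wave function of the KdV hierarchy.
Mosc. Math. J. {\bf 16} (2016), 27--44.

\bibitem{DVV}
R. Dijkgraaf, H. Verlinde, E. Verlinde,
Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum
gravity.
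Nuclear Phys. B {\bf 348} (1991), 435--456.

\bibitem{DY}
B. Dubrovin, D. Yang,
Remarks on intersection numbers and integrable hierarchies. I. Quasi-triviality.
Adv. Theor. Math. Phys. {\bf 24} (2020), 1055--1085.

\bibitem{DZ}
B. Dubrovin, Y. Zhang,
Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and
Gromov--Witten invariants. arXiv:math/0108160.

\bibitem{EYY}
T. Eguchi, Y. Yamada, S.-K. Yang,
On the genus expansion in the topological string theory.
Rev. Math. Phys. {\bf 7} (1995), 279--309.

\bibitem{EO}
B. Eynard, N. Orantin,
Invariants of algebraic curves and topological expansion.
Commun. Number Theory Phys. {\bf 1} (2007), 347--452.

\bibitem{GD}
I. M. Gelfand, L. A. Dickey,
Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra
of the Korteweg--de Vries equations.
Russian Math. Surveys {\bf 30} (1975), no.~5, 77--113.

\bibitem{IZ}
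C. Itzykson, J.-B. Zuber,
Combinatorics of the modular group II: the Kontsevich integrals.
Internat. J. Modern Phys. A {\bf 7} (1992), 5661--5705.

\bibitem{K}
M. Kontsevich,
Intersection theory on the moduli space of curves and the matrix Airy function.
Comm. Math. Phys. {\bf 147} (1992), 1--23.

\bibitem{Oe}
W. Oevel,
Darboux theorems and Wronskian formulas for integrable systems I. Constrained KP flows.
Physica A {\bf 195} (1993), 533--576.

\bibitem{OS}
K. Okuyama, K. Sakai,
Genus expansion of open free energy in 2d topological gravity.
J. High Energy Phys. (2021), Paper No.~217. arXiv:2009.12731.

\bibitem{PST}
R. Pandharipande, J. P. Solomon, R. J. Tessler,
Intersection theory on moduli of disks, open KdV and Virasoro. arXiv:1409.2191.

\bibitem{W}
E. Witten,
Two-dimensional gravity and intersection theory on moduli space.
Surveys in Differential Geometry {\bf 1} (1991), 243--310.

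\bibitem{YZ1}
D. Yang, C. Zhou,
On an extension of the generalized BGW tau-function.
Lett. Math. Phys. {\bf 111} (2021). arXiv:2010.00436.

\bibitem{YZ2}
D. Yang, C. Zhou,
The loop equation for the Burgers--KdV hierarchy. arXiv:2409.12529.

\end{thebibliography}

\end{document}
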